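\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{Nilpotent Coefficients: the Optimal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonconstant coefficients of an invertible polynomial over a commutative
ring are nilpotent. Schuster's proof by finite induction yields the exponent
$\binom{n+m}{n}$ if the polynomial and its inverse have $n$ and $m$
nonconstant terms. We determine the best exponent in terms of $n+m$ as soon as
this number is large: it is $2^k-1$ for $n+m=2k-1$, and $2^k$ for $n+m=2k$.
This holds in any number of indeterminates, and also for products of different
coefficients. The extremal examples come from the Catalan numbers modulo $2$.
We further show that the best exponent is $2^{n+o(n)}$ for
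$n\le m\le n^{2-\varepsilon}$, but exceeds $4^n$ for $m=(n+1)^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ and $g$ be polynomials over a commutative ring, and let $I$ be the
ideal generated by their nonconstant coefficients. A familiar exercise
\cite[Chapter 1, Exercise 2]{AM} amounts to
\[
fg=1\ \rightarrow\ \exists e\,(I^e=0).
\]
The usual argument with prime ideals names no $e$. Constructive proofs are due
to Richman \cite{Ri}, Persson \cite{Pe} and Schuster \cite{Sch}; for later
treatments see \cite{BS,LQ,PSW}. Schuster's induction produces a fragment of
Pascal's triangle, and with it the exponent $\binom{n+m}{n}$ for polynomials of
degrees $n$ and $m$. His argument uses only that the product of two leading
coefficients vanishes. It therefore applies, also to the ideal $I$, when $n$
and $m$ are the \emph{numbers of nonconstant terms} of $f$ and $g$, whatever
the degrees may be.

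How large must $e$ be? For degrees $n$ and $m$ in one indeterminate the answer
$nm+1$ is classical. The generic coefficients are the Chern classes of the
tautological bundles on a Grassmannian of complex dimension $nm$
\cite[\S23]{BT}, and the top power of the first Chern class is not zero. This
bound says nothing about polynomials with few terms and large degree. For those
we know of no earlier improvement on the binomial coefficient, and we will see
that no polynomial bound exists.

Let $E(n,m)$ be the least $e\ge1$ such that $I^e=0$ whenever $fg=1$ and $f,g$
have at most $n,m$ nonconstant terms, respectively. Here the ring and the
number of indeterminates are arbitrary. Set $E(N)=\max_{n+m=N}E(n,m)$.

\begin{theorem}\label{main}
For all sufficiently large $k$,
\[
E(2k-1)=E(k-1,k)=2^k-1,\qquad E(2k)=E(k,k)=2^k.
\]
In either case no smaller exponent suffices even for the powers of a single
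coefficient.
\end{theorem}

Thus $\binom{2k}{k}\sim4^k/\sqrt{\pi k}$ is replaced by $2^k$, which is exact.
Some restriction on $k$ is needed, for $E(k,k)\ge k^2+1>2^k$ if $k=2,3,4$. A
simpler bound that holds without restriction is given in
Proposition~\ref{fib}. If one of the polynomials has many more terms than the
other, then the shorter one governs the exponent, up to a quadratic threshold.

\begin{theorem}\label{unequal}
For $1\le n\le m$ and $m\ge2$,
\[
n\le\log_2E(n,m)\le n+O\bigl((nm)^{1/3}\log^2m\bigr).
\]
On the other hand, $E(n,(n+1)^r)>2^{rn}$ for all $n,r\ge1$.
\end{theorem}

From \cite{Sch} we take the idea of induction over the ideals generated by
coefficients, and the observation that exponents add when one splits along a
vanishing product. We apply this to every product that vanishes because the sum
of two degrees has only one representation. What remains is a question about
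sets with few unique sums. Related questions are studied in additive
combinatorics (see e.g.\ \cite{Be}), but we need no result from there.

\subsection{Preliminaries}

\subsubsection{Foundations}
We reason classically, but about finitely presented rings. For given supports
of $f$ and $g$, each of our upper bounds amounts to finitely many polynomial
identities over $\mathbb Z$. These specialise to every commutative ring, with
no decidability assumption on that ring. All constants implied by the
$O$-notation are absolute.

\subsubsection{Generic rings}
A substitution $X_i\mapsto X^{K^{i-1}}$ with large $K$ keeps the terms of $f$
and $g$ apart, so one indeterminate $X$ is enough. Dividing by the constant
terms, which are units, we may suppose that these equal $1$. To allow for
rescaling we admit rational powers of $X$.

A \emph{pair} $P=(S,T)$ consists of two finite sets of nonnegative rationals,
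its \emph{sides}, both of which contain $0$. The positive elements of $S$ and
those of $T$ are the \emph{entries} of $P$; a number on both sides counts
twice. We write $|P|$ for the number of entries. Let
\[
f=\sum_{s\in S}a_sX^s,\qquad g=\sum_{t\in T}b_tX^t,\qquad a_0=b_0=1,
\]
and let $A(P)$ be the commutative ring generated by the remaining $a_s,b_t$,
subject only to $fg=1$. From now on a \emph{coefficient} is one of these $|P|$
generators, and $I$ is the ideal they generate. We set $a_y=0$ for $y\notin S$
and $b_y=0$ for $y\notin T$. The ring $A(P)$ is graded by giving $a_y$ and
$b_y$ \emph{weight} $y$. It suffices to prove our upper bounds in these rings.

A \emph{subpair} $Q$ of $P$ is obtained by omitting entries, and $A(Q)$ is the
quotient of $A(P)$ by the omitted coefficients. Hence, with $E(0)=1$,
\begin{equation}\label{most}
\text{an ideal containing all but at most $r$ coefficients contains }I^{E(r)}.
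\end{equation}
By the pigeonhole principle, for $|P|\ge1$,
\begin{equation}\label{pigeon}
\text{if $u^e=0$ for every coefficient $u$, then }I^{|P|e}=0.
\end{equation}
We say that $s\in S$ and $t\in T$, not both zero, \emph{form a unique sum} if
$s+t$ has no other representation in $S+T$. In this case $a_sb_t=0$.

\section{Weights and Gaps}

We begin by running the induction of \cite{Sch} on weights rather than on
exponents. Part (a) below recovers the classical bound $nm+1$.

\begin{lemma}\label{weights}
Let $P=(S,T)$, where $T$ has $m$ positive elements. Then $A(P)$ vanishes
\begin{enumerate}
\item[(a)] in all weights greater than $m\max S$;
\item[(b)] in all weights greater than the sum of the entries with one largest
entry left out.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|P|$. If one side is $\{0\}$, then $I=0$. Otherwise let
$s=\max S$ and $t=\max T$, so that $a_sb_t=0$. Suppose that $A(P)/(a_s)$ and
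$A(P)/(b_t)$ vanish above the weights $D_1$ and $D_2$, respectively. A
homogeneous element of weight greater than $\max(D_1,s+D_2)$ is of the form
$a_sv$ with $v$ homogeneous of weight greater than $D_2$. Then $v\in(b_t)$, and
the element is zero.

For (a), take $D_1=ms$ and $D_2=(m-1)s$. For (b) we may assume that $s\le t$,
and take $D_1=D_2=\Sigma-s-t$, where $\Sigma$ is the sum of all entries.
\end{proof}

Now fix a coefficient $u$ of $P$, and rescale $P$ so that $u$ has weight $1$.
For a subpair $Q$, let $e(Q)$ be the least $e\ge1$ with $u^e=0$ in $A(Q)$. We
call $Q$ \emph{gapless} if $1$ is an entry and every entry $x>1$ satisfies
\begin{equation}\label{gap}
x\le s+t,
\end{equation}
where $s$ and $t$ are the largest elements below $x$ of the two sides of $Q$.

\begin{lemma}\label{cut}
Let an entry $x>1$ of $Q$ violate \eqref{gap}, and let $Q'$ consist of the
entries of $Q$ below $x$. Then $e(Q)\le e(Q')$.
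\end{lemma}

\begin{proof}
In $A(Q)$, truncate $f$ and $g$ below degree $x$. The product of the
truncations agrees with $fg$ below degree $x$, and has degree less than $x$. So
it equals $1$, and there is a homomorphism $A(Q')\to A(Q)$ that preserves $u$.
\end{proof}

\begin{proposition}\label{fib}
If $|P|=N$, then $u^{F_{N+1}}=0$ for every coefficient $u$, where
$F_1=F_2=1,F_3=2,\dots$ are the Fibonacci numbers.
\end{proposition}

\begin{proof}
By Lemma~\ref{cut} and induction we may assume that $P$ is gapless. Its entries
$x_1\le\dots\le x_N$ then satisfy $x_j\le\max(1,x_{j-1}+x_{j-2})$, where
$x_0=x_{-1}=0$. So $x_j\le F_j$ and $x_1+\dots+x_{N-1}<F_{N+1}$. Apply
Lemma~\ref{weights}(b).
\end{proof}

In a gapless pair an entry $x>1$ exceeds the largest smaller entry by at most
$\min(s,t)$. This has the following consequence. Let $1\le\sigma<x$ be entries
such that one of the sides has no element strictly between them. If the entries
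in $(\sigma,x]$ take at most $r$ values, then
\begin{equation}\label{linear}
x\le(r+1)\sigma.
\end{equation}

\section{A Proof Pattern}

The upper bounds in both theorems start from the same reduction. We keep $u$,
and write $n(Q)$ and $m(Q)$ for the numbers of entries on the two sides of $Q$.

\begin{lemma}\label{pattern}
For all $\alpha,\beta>1$ there is a subpair $Q=(S',T')$ of $P$ with
\[
e(P)\le\alpha^{n(P)-n(Q)}\beta^{m(P)-m(Q)}e(Q)
\]
such that either $|Q|=0$ or the following hold in $Q$.
\begin{enumerate}
\item[(a)] $Q$ is gapless.
\item[(b)] No entry forms a unique sum with $0$.
\item[(c)] If $\beta^{-1}+\alpha^{-L}<1$, then each entry in $T'$ forms fewer
than $L$ unique sums. If $\alpha^{-1}+\beta^{-L}<1$, then the same is true of
each entry in $S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $Q$ so as to maximise $e(Q)\alpha^{-n(Q)}\beta^{-m(Q)}$, and suppose
that $|Q|>0$. Every proper subpair $Q'$ of $Q$ has $e(Q')<e(Q)$. In particular
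$e(Q)>1$, so the entry of $u$ belongs to $Q$, and (a) follows from
Lemma~\ref{cut}. An entry violating (b) would have coefficient zero, and could
be omitted without changing $e(Q)$.

Suppose that an entry $t\in T'$ forms unique sums with $L$ elements of $S'$.
These are positive by (b), and their coefficients generate an ideal $J$ with
$b_tJ=0$. Let $Q_1$ omit $t$ from $Q$, and let $Q_2$ omit those $L$ entries.
Then $u^{e(Q_1)}\in(b_t)$ and $u^{e(Q_2)}\in J$ in $A(Q)$, whence
\[
e(Q)\le e(Q_1)+e(Q_2)\le(\beta^{-1}+\alpha^{-L})\,e(Q).
\]
This proves one half of (c), and the other is symmetric.
\end{proof}

We first use this with $\alpha=\beta=\rho$, where
\[
\rho=7/5,\qquad\rho^2=1.96,\qquad\rho^{-1}+\rho^{-4}<1.
\]
Accordingly we call a pair \emph{tight} if it satisfies (a) and (b), and every
entry forms at most three unique sums.

\section{The Growth of Tight Pairs}\label{growthsec}

Let $Q$ be tight, with entries $x_1\le\dots\le x_N$. Let $p$ be the least index
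such that $x_p\ge1$ and $x_1,\dots,x_p$ include at least seven entries from
each side. If there is no such index, let $p=N$. Set $\tau=x_p$. Then
\begin{equation}\label{tau}
1\le\tau\le(p+1)^7.
\end{equation}
Indeed, if $\tau>1$, then one side has at most six elements in $(1,\tau)$. They
divide $[1,\tau]$ into at most seven intervals, to each of which \eqref{linear}
applies with $r=p$. Note also that $x_j\le2x_{j-1}$ for $j>p$.

The next lemma says that an entry far above its predecessors has a close
successor.

\begin{lemma}\label{twin}
Let $j>p$. If $x_j>\rho x_{j-1}$ and $x_j>\frac72x_{j-5}$, then $j<N$ and
$x_{j+1}\le x_j+\tau$.
\end{lemma}

\begin{proof}
Suppose not, and let $x=x_j$ be on the first side, say. The second side has at
least eight elements $t\in[0,\tau]$, and for at least five of them there is
another representation $x+t=s'+t'$. As $x$ is the only entry in $[x,x+\tau]$,
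we have $s',t'\le x_{j-1}<\frac57x$. Hence $s',t'>\frac27x>x_{j-5}$, so both are
among $x_{j-4},\dots,x_{j-1}$. But four entries yield at most four sums with
one summand from each side.
\end{proof}

Set $z_j=x_j+\tau$. An index $j$ with $p<j<N$ is a \emph{jump} if
\[
x_{j+1}\le x_j+\tau\quad\text{and}\quad z_{j+1}>\rho^2z_{j-1}.
\]
No two jumps are adjacent. For if $j$ is a jump, then
$z_j\ge z_{j+1}-\tau>(2\rho^2-1)\tau=2.92\tau$; whereas if $j+1$ is a jump, then
$\rho^2z_j<z_j+2\tau$, and so $z_j<2.1\tau$. Let $\nu(j)$ be the number of jumps
not exceeding $j$, and let $\kappa=2/\rho^2>1$.

\begin{lemma}\label{growth}
For $p\le i\le j\le N$,
\[
z_j\le6z_i\,\rho^{j-i}\kappa^{\nu(j)-\nu(i)}\le7z_i\,2^{(j-i)/2}.
\]
\end{lemma}

\begin{proof}
The second inequality follows from $\nu(j)-\nu(i)\le(j-i+1)/2$. For the first,
set $w_j=z_j\rho^{-j}\kappa^{-\nu(j)}$, so that $w_j\le\frac{10}7w_{j-1}$ for
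$j>p$. Fix $i$, and let $B=(10/7)^4w_i$. We show by induction on $j\ge i$ that
$w_j\le\frac{10}7B$, and that $w_j>B$ implies $w_{j+1}\le B$. This suffices,
because $(10/7)^5<6$.

There is nothing to prove unless $w_j>B$, in which case $j\ge i+5$. By
induction $w_{j-1}\le B$ and $w_{j-5}\le\frac{10}7B$. Hence
$w_j\le\frac{10}7B$, and
\[
z_j>\rho z_{j-1},\qquad z_j>\tfrac7{10}\rho^5z_{j-5}>\tfrac72z_{j-5}.
\]
The hypotheses of Lemma~\ref{twin} follow. So $j<N$ and
$x_{j+1}\le x_j+\tau\le2x_{j-1}+\tau$, which gives
$z_{j+1}\le2z_{j-1}=\rho^2\kappa z_{j-1}$. If $j$ is not a jump, then even
$z_{j+1}\le\rho^2z_{j-1}$. In either case $w_{j+1}\le w_{j-1}\le B$.
\end{proof}

\begin{proposition}\label{order}
For every pair $P$ and every coefficient $u$ we have $e(P)=O(2^{|P|/2})$.
Consequently $E(r)=O(r2^{r/2})$ for $r\ge1$.
\end{proposition}

\begin{proof}
For tight $Q$, \eqref{tau} and Lemma~\ref{growth} give
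\[
x_1+\dots+x_N\le p\tau+14\tau\sum_{j>p}2^{(j-p)/2}=O(2^{N/2}).
\]
So $e(Q)=O(2^{|Q|/2})$ by Lemma~\ref{weights}(b). Now apply Lemma~\ref{pattern},
noting that $\rho<\sqrt2$, and then \eqref{pigeon}.
\end{proof}

\section{Nilpotent Coefficients with the Optimal Exponent}

\subsection{The Examples}\label{examples}

Let $n,r\ge1$ and $q=2^r$, and set $M_i=(q^i-1)/(q-1)$, so that
$M_{i+1}=qM_i+1$. Over $\mathbb F_2[c]/(c^{M_{n+1}})$ consider
\[
f=\sum_{i=0}^n(cX)^{M_i},\qquad g=1+cXf^{q-1}.
\]
Then $fg=f+cXf^q=1+(cX)^{M_{n+1}}=1$. As $f^{q-1}=\prod_{j<r}f^{2^j}$ has at
most $(n+1)^r$ terms, the coefficient $c$ shows that
\[
E(n,(n+1)^r)\ge M_{n+1}>2^{rn}.
\]
With $r=1$ and $n=k-1$ this reads $E(k-1,k)\ge2^k-1$. With $r=1$ and $n=k$, the
last term of $g$ disappears modulo $c^{2^k}$, and we get $E(k,k)\ge2^k$. This
proves all the lower bounds in Theorems~\ref{main} and~\ref{unequal}. For
instance, if $2=0$ and $Y^{15}=0$, then
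\[
(1+Y+Y^3+Y^7)(1+Y+Y^2+Y^4+Y^8)=1.
\]

\subsection{Discussion and Outline}

For $r=1$ the examples are truncations of the Catalan series modulo $2$. Their
supports lead us to the pair $P_k=(S_k,T_k)$ with $2k-1$ entries given by
\[
S_k=\{2^i-1:0\le i<k\},\qquad T_k=\{0\}\cup\{2^i:0\le i<k\}.
\]
We will show that every nearly extremal pair contains it.

\begin{proposition}\label{structure}
Let $k$ be sufficiently large, $|P|\le2k$, and $I^e\ne0$ in $A(P)$ for
$e=\lceil\frac452^k\rceil$. After rescaling, and perhaps interchanging the
sides, $P_k$ is a subpair of $P$.
\end{proposition}

This leaves room for at most one more entry, which we deal with directly.

\begin{proposition}\label{exact}
Let $k\ge4$, and let $P_k$ be a subpair of $P$. If $|P|=2k-1$, then
$I^{2^k-1}=0$; and if $|P|=2k$, then $I^{2^k}=0$.
\end{proposition}

The two propositions together give the upper bounds in Theorem~\ref{main}. For
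the first one we show that almost all entries come in twos, at a common
distance $d$. Comparing coefficients then yields a linear relation between $f$
and $g$, modulo elements annihilated by a comparatively small power of $I$. If
$d>0$, this turns $fg=1$ into the equation of the Catalan series. The case
$d=0$ is impossible.

\subsection{The Structure of Nearly Extremal Pairs}

In this subsection we prove Proposition~\ref{structure}. Write $P=(S,T)$ and
$A=A(P)$.

\subsubsection{Regular jumps}
By \eqref{pigeon} there is a coefficient $u$ with $e(P)>e/(2k)$. Rescale it to
weight $1$, and take $Q$ from Lemma~\ref{pattern} with $\alpha=\beta=\rho$. Let
$N=|Q|$. By Proposition~\ref{order},
\[
e/(2k)<\rho^{2k-N}e(Q)=O\bigl(2^k(\rho/\sqrt2)^{2k-N}\bigr).
\]
Hence $N=2k-O(\log k)$ and $e(Q)\ge2^kk^{-O(1)}$. In particular $Q$ is tight,
and we adopt the notation of Section~\ref{growthsec}. From
Lemma~\ref{weights}(b) we get $x_N\ge2^{N/2}k^{-O(1)}$, while \eqref{tau} and
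Lemma~\ref{growth} give
\[
x_N\le12\,(p+1)^72^{-p/2}\cdot2^{N/2}\cdot\kappa^{\nu(N)-(N-p)/2}.
\]
Since $\nu(N)\le(N-p)/2$, it follows that $p=O(\log k)$ and
$\nu(N)=k-O(\log k)$. Applying Lemma~\ref{growth} from $p$ to $j$, and from $j$
to $N$, we also obtain $\log_2z_j=j/2+O(\log k)$ for $j\ge p$. As $Q$ omits only
$O(\log k)$ entries of $P$,
\begin{equation}\label{window}
\text{every interval $[y,2y]$ contains $O(\log k)$ entries of $P$.}
\end{equation}

Jumps are never adjacent, and there are $N/2-O(\log k)$ of them. So all but
$O(\log k)$ jumps $j$ are such that $j-2$ and $j+2$ are jumps too, and
$x_j\ge1000\tau$. For these the definition of a jump yields
\begin{equation}\label{shape}
x_{j-3}<0.27x_j,\quad x_{j-1}<0.52x_j,\quad x_{j+1}\le1.001x_j,\quad
x_{j+2}>1.9x_j.
\end{equation}
Call such a jump \emph{regular} if, in addition, no entry omitted from $Q$ lies
in $[0.27x_j,1.9x_j]$. By the last inequality in \eqref{shape}, each omitted
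entry rules out only $O(1)$ jumps. Hence the set $\mathcal R$ of regular jumps
has $k-O(\log k)$ elements. Along $\mathcal R$ the numbers $x_j$ grow by a
factor of at least $1.9$ at each step.

For $j\in\mathcal R$ the entries $x_j$ and $x_{j+1}$ are on different sides,
for otherwise \eqref{gap} would give $x_{j+2}\le1.001x_j+0.52x_j$. Denote them
by $s_j\in S$ and $t_j\in T$. These are the only entries of $P$ in
$[0.52x_j,1.9x_j]$. Set $y_j=x_{j-2}+x_{j-1}-t_j$.

\begin{lemma}\label{local}
Let $j\in\mathcal R$, $|y|\le x_j/10$ and $y\ne y_j$. If $y+t_j=s+t$ with
$s\in S$ and $t\in T$, then $s=s_j$ or $t=t_j$.
\end{lemma}

\begin{proof}
The sum lies in $[0.9x_j,1.101x_j]$. If $s\ne s_j$ and $t\ne t_j$, then both
summands are less than $0.52x_j$, and hence greater than $0.38x_j$. So they are
$x_{j-2}$ and $x_{j-1}$, and $y=y_j$.
\end{proof}

Let $j$ be the last regular jump, and $d=t_j-s_j$. For all but $O(1)$ of the
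$i\in\mathcal R$ we have $s_i\le x_j/10$ and $s_i\ne y_j$, and by tightness
$s_i+t_j$ has a second representation. Lemma~\ref{local} then shows that
$s_i+d\in T$, which forces $s_i+d=t_i$. Removing $O(1)$ elements from
$\mathcal R$, we thus have
\[
t_i=s_i+d\quad\text{for all }i\in\mathcal R,\qquad|d|\le\tau.
\]
By naming the sides suitably from the outset we may assume that $d\ge0$.

\subsubsection{A linear relation}

\begin{lemma}\label{global}
For every rational $y$, all but $O(\log^2k)$ of the $j\in\mathcal R$ with
$y_j\ne y$ satisfy
\begin{equation}\label{relation}
a_yb_{t_j}+b_{y+d}\,a_{s_j}=0\quad\text{in }A.
\end{equation}
\end{lemma}

\begin{proof}
For $y<-d$ both terms vanish, so let $y\ge-d$. If $|y|\le x_j/10$, then by
Lemma~\ref{local} the left side of \eqref{relation} is the coefficient of
$X^{y+t_j}$ in $fg$. This settles $y\le0$. For $y>0$ there are only $O(1)$
indices $j\in\mathcal R$ with $y/10\le x_j<10y$. It remains to count the $j$
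with $x_j<y/10$ for which there is a representation $y+t_j=s+t$ with $s\ne y$
and $t\ne y+d$.

The larger summand lies in $[y/2,2y]$, so by \eqref{window} there are
$O(\log k)$ possibilities for it. Fix one. If it is $s$, then $t_j+z\in T$ for
$z=y-s\ne0$. If it is $t$, then $s_j+z\in S$ for $z=y+d-t\ne0$. By symmetry it
suffices to show that, for fixed $z\ne0$, only $O(\log k)$ indices
$j\in\mathcal R$ have $t_j+z\in T$.

No index with $x_j\ge10|z|$ does, since $t_j$ is the only element of $T$ in
$[0.52x_j,1.9x_j]$. There are $O(1)$ indices with $|z|/4\le x_j<10|z|$. Finally,
if $x_j<|z|/4$ and $t_j+z\in T$, then $z>0$ and $t_j+z\in[z,2z]$, and
\eqref{window} applies.
\end{proof}

\subsubsection{The case $d>0$}
Here $y_j=-d$ for every $j\in\mathcal R$. Otherwise Lemma~\ref{local} with
$y=-d$ would show that $s_j$ forms a unique sum with $0$, contrary to
tightness. Set $c=b_d$, and let $y\ne-d$. By Lemma~\ref{global}, applied to $0$
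and to $y$,
\[
b_{t_j}=-ca_{s_j}\quad\text{and}\quad(b_{y+d}-ca_y)\,a_{s_j}=0
\]
for all but $O(\log^2k)$ of the $j\in\mathcal R$. The annihilator of
$b_{y+d}-ca_y$ therefore contains all but $O(\log^2k)$ coefficients. By
\eqref{most} and Proposition~\ref{order} it contains $I^\delta$, for some
$\delta=2^{O(\log^2k)}$ independent of $y$. Over $\bar A=A/\Ann(I^\delta)$ we
thus have
\[
g=1+cX^df,\qquad f=1-cX^df^2.
\]
The second equation determines $f$ by iteration:
\[
f=\sum_{i\ge0}C_i(-cX^d)^i,\qquad\text{where }C_0=1,\quad
C_{i+1}=\sum_{h=0}^iC_hC_{i-h}.
\]
In particular $I\bar A=c\bar A$. Let $M=3\cdot2^{k-2}$. As $M+\delta\le e$, we
have $c^M\ne0$ in $\bar A$. Choose a prime $\ell$ that divides every integer
annihilating $c^M$. If $i<M$ and $\ell\nmid C_i$, then $C_ic^{i+1}\ne0$, whence
\begin{equation}\label{present}
id\in S\quad\text{and}\quad(i+1)d\in T.
\end{equation}

Let $0=i_0<i_1<\cdots$ be the indices $i$ with $\ell\nmid C_i$. If $\ell$
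divides $C_i$ whenever $i_r<i\le2i_r$, then
$C_{2i_r+1}\equiv C_{i_r}^2\not\equiv0\pmod\ell$. So the sequence is infinite,
and $i_{r+1}+1\le2(i_r+1)$.

If $\ell$ were odd, we would have $i_2=2$ and hence $i_k<M$. Then
\eqref{present} would give $k$ entries in $S$ and $k+1$ in $T$, which is too
many. So $\ell=2$. Pairing off the terms of the recursion shows, as is well
known, that $C_i$ is odd precisely if $i+1$ is a power of $2$. Now
\eqref{present} yields $dS_k\subseteq S$ and $dT_k\subseteq T$, as required.

\subsubsection{The case $d=0$}
We derive a contradiction. Choose $y^*\in S\cup T$ such that $y_j=y^*$ for as
many $j\in\mathcal R$ as possible, and let $U=(S\cup T)\setminus\{y^*\}$. For
$y,y'\in U$, at most two thirds of the $j\in\mathcal R$ have $y_j\in\{y,y'\}$.
By Lemma~\ref{global} there are at least $k/4$ indices $j\in\mathcal R$ with
$s_j\in U$ and
\begin{equation}\label{anti}
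a_yb_{s_j}+b_ya_{s_j}=0=a_{y'}b_{s_j}+b_{y'}a_{s_j}.
\end{equation}
Let $\delta=E(\lfloor7k/4\rfloor)=O(k2^{7k/8})$. By \eqref{most}, every ideal
containing at least $k/4$ coefficients contains $I^\delta$.

From \eqref{anti} we get $(a_yb_{y'}-a_{y'}b_y)a_{s_j}=0$, and hence
\[
I^\delta(a_yb_{y'}-a_{y'}b_y)=0\qquad(y,y'\in U).
\]
Taking $s_j$ in place of $y'$ and using the first equation of \eqref{anti}, we
find $2I^\delta a_yb_{s_j}=0$ for at least $k/4$ indices $j$. So
$2I^{2\delta}a_y=0$ for all $y\in U$, and thus $2I^{3\delta}=0$. We now work in
$\bar A=A/\Ann(I^{3\delta})$, where
\[
2=0\quad\text{and}\quad a_yb_{y'}=a_{y'}b_y\ \text{ for all rationals }
y,y'\ne y^*.
\]
Set $v_y=a_{y^*}b_y+b_{y^*}a_y$, $w_y=a_yb_y$ and $\bar y=(y+y^*)/2$. Most cross
terms of $fg$ cancel, and we are left with
\[
1=\sum_yw_yX^{2y}+\sum_{y\ne y^*}v_yX^{y+y^*}.
\]
Hence $v_y=w_{\bar y}$ whenever $y\ne y^*$ and $\bar y>0$. For nonnegative
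$y,z\ne y^*$ it follows that
\[
v_yv_z=v_yw_{\bar z}=a_yb_{\bar z}\,v_{\bar z}.
\]
So $v_y^{r+1}$ is a multiple of $v_{y^{(r)}}$, where $y^{(r)}$ results from $y$
by $r$ applications of $z\mapsto\bar z$. The numbers $y^{(0)},\dots,y^{(2k)}$
are distinct and different from $y^*$. Since $|U|\le2k$, one of them lies
outside $S\cup T$, where $v$ vanishes. Therefore $v_y^{2k+1}=0$ for all
$y\ne y^*$, negative $y$ being trivial. Consequently $w_y^{2k+1}=0$ for all
positive $y\ne y^*$.

For $s_i,s_j\in U$ we have $(a_{s_i}b_{s_j})^2=w_{s_i}w_{s_j}$, and so
$(a_{s_i}b_{s_j})^{4k+2}=0$. There are at most $k^2$ such products, and the
ideal they generate contains $I^{2\delta}$. Back in $A$, this shows that
\[
I^{\,3\delta+2\delta k^2(4k+2)}=0.
\]
The exponent is $o(2^k)$, contrary to $I^e\ne0$. This completes the proof of
Proposition~\ref{structure}.\qed

\subsection{Computing the Exponent}

We next prove Proposition~\ref{exact}. Let $\Sigma=S_k+T_k$. Every $y\in\Sigma$
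is an integer less than $2^k$, and $y+1$ has at most two ones in binary. In
particular, the positive even elements of $\Sigma$ are powers of $2$. Write
$c=b_1$.

In $A(P_k)$ the coefficients of $X^{2^i-1}$ and $X^{2^i}$ in $fg$ give
\[
a_{2^i-1}=-a_{2^{i-1}-1}b_{2^{i-1}}\quad(1\le i\le k),\qquad
b_{2^i}=-a_{2^i-1}\,c\quad(1\le i<k).
\]
By induction each coefficient of weight $y$ equals $\pm c^y$. As
$a_{2^k-1}=0$, we also get $c^{2^k-1}=0$. So $A(P_k)$ vanishes in all weights
$\ge2^k-1$, which proves the first assertion.

Now let $P=(S,T)$ have one more entry $x$, with coefficient $\eta$. If $y$ is on
the side opposite to $x$ and $x+y\notin\Sigma$, then $x$ and $y$ form a unique
sum. In particular $\eta=0$ unless $x\in\Sigma$, which we henceforth assume.
All weights are then integers, and $a_1=-c$. Every homogeneous element of weight
$\ge2^k$ is a multiple of $\eta$. It therefore suffices to show that the graded
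ring $B=A(P)/\Ann(\eta)$ vanishes in all weights $\ge2^k-x$.

\emph{Case 1.} Let $x\notin S_k\cup T_k$. No number greater than $1$ is on both
sides, so by induction on weights $A(P)$ is generated by $c$. Either $x=2^k-1$,
or $x+1$ is even with two ones in binary. In both cases $x+1\notin\Sigma$. So
$\eta c=0$, and $B$ vanishes in all positive weights.

\emph{Case 2.} Let $x=2^i-1$ be added to $T_k$, where $2\le i<k$. For $s\in S_k$
with $s\ge3$, the sum $x+s$ is greater than $2$ and congruent to $2$ modulo $4$,
and thus not in $\Sigma$. Over $B$ we hence have $f=1-cX$ and
$g=\sum_jc^jX^j$. So $B$ is generated by $c$, and $c^5=0$ because $5\notin T$.
Finally, $2^k-x\ge5$.

\emph{Case 3.} Let $x=2^i$ be added to $S_k$, where $1\le i<k$. For $t\in T_k$
other than $0,1,x$, the sum $x+t$ is even and not a power of $2$. Over $B$ we
hence have $g=1+cX+bX^x$ with $b=b_x$, and $B$ is generated by $c$ and $b$.

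If $x=2$, then $a_4=a_5=0$ and the recursion $a_y=-ca_{y-1}-ba_{y-2}$ show that
$f$ has degree at most $3$ over $B$. By Lemma~\ref{weights}(a), $B$ vanishes
above weight $6$, and $6<2^k-2$.

If $x\ge4$, then neither $2$ nor $2x$ is in $S$. Expanding $f=1/g$ over $B$
gives first $c^2=a_2=0$, and then $b^2=a_{2x}=0$. So $B$ vanishes above weight
$x+1$, which is enough for $i\le k-2$. For $i=k-1$ we have $2x\notin\Sigma$, so
that $b=0$ in $B$, and $B$ vanishes above weight $1$.\qed

\section{Unequal Numbers of Terms}

It remains to prove the upper bound in Theorem~\ref{unequal}. Let $n(P)\le n$
and $m(P)\le m$, and fix a coefficient $u$. We apply Lemma~\ref{pattern} with
\[
\alpha=2,\qquad\beta=1+1/m,\qquad L=\lceil\log_2(m+2)\rceil,
\]
for which $\beta^{-1}+\alpha^{-L}<1$. We obtain $Q=(S',T')$ with
$e(P)\le3\cdot2^{n-n(Q)}e(Q)$, and may assume that $|Q|>0$. Then $Q$ is gapless,
and each entry in $T'$ forms fewer than $L$ unique sums. If $Y$ is the largest
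entry, then $e(Q)\le1+2mY$ by Lemma~\ref{weights}(b).

Let $\sigma_0=1$, let $\sigma_1<\dots<\sigma_r$ be the elements of $S'$ greater
than $1$, and let $\sigma_{r+1}=Y$. By \eqref{linear},
$\sigma_{i+1}\le(m+2)\sigma_i$. Call $i$ \emph{wide} if
$\sigma_{i+1}>2\beta^2\sigma_i$, and let $h$ be the number of wide indices. Then
\[
Y\le(2\beta^2)^{n(Q)+1}(m+2)^h=O\bigl(2^{n(Q)}(m+2)^h\bigr).
\]
In view of \eqref{pigeon}, it suffices to show that $h=O((nm)^{1/3}\log m)$.

Let $i$ be wide. As $Q$ is gapless, there is an entry
$\theta\in(\beta\sigma_i,2\beta\sigma_i]$. The side $S'$ has no element in
$[\theta/\beta,\beta\theta]$; in particular $\theta\in T'$. Set
$\gamma=\theta/(8m^2)$ and $W_i=[\gamma,2\theta]$, and let $\lambda_i$ and
$\mu_i$ be the numbers of elements of $S'$ and $T'$ in $W_i$. By a \emph{test}
we mean a number $\sigma_j\le\gamma$ with $j\ge1$ wide. If $s$ is a test, then
$s\in S'$ and $S'\cap(s,2s]=\emptyset$.

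\begin{lemma}\label{tests}
There are at most $(1+L+\lambda_i)\mu_i$ tests.
\end{lemma}

\begin{proof}
Descend from $\theta$ within $T'$ by steps of length at most $\gamma$, for as
long as possible. We arrive at some $t_0\in T'\cap[\theta-m\gamma,\theta]$ with
$T'\cap[t_0-\gamma,t_0)=\emptyset$. For distinct tests $s$ the intervals
$[t_0+s,t_0+2s]$ are disjoint and contained in $W_i$. Discard the tests whose
interval meets $T'$; there are at most $\mu_i$ of them.

For each remaining test $s$, let $t_s=\max(T'\cap[t_0,t_0+s])\in W_i$. The sum
$t_s+s$ lies in $[t_0+s,t_0+2s]$, and thus determines $s$. At most $L\mu_i$ of
these sums are unique. Consider a second representation $t_s+s=t'+s'$. We
cannot have $t'>t_s$, since then $t'>t_0+2s\ge t_s+s$. Nor can we have
$t_0\le t'<t_s$, since then $s<s'\le2s$. Hence $t'<t_0-\gamma$ and $s'>\gamma$.

Moreover $s'\le\theta+2\gamma\le\beta\theta$, so $s'<\theta/\beta$, and
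\[
t'>\theta-m\gamma-\frac\theta\beta=\frac{\theta}{m+1}-\frac{\theta}{8m}
\ge\gamma.
\]
Thus both $s'$ and $t'$ lie in $W_i$. This accounts for at most
$\lambda_i\mu_i$ tests.
\end{proof}

We may assume that $h\ge1$. From one wide index to the next, $\sigma_i$ more
than doubles. So each of the last $\lceil h/2\rceil$ wide indices has at least
$h/2-O(\log m)$ tests. For the same reason every number lies in $O(\log m)$ of
the intervals $W_i$, whence
\[
\sum_i\lambda_i=O(n\log m),\qquad\sum_i\mu_i=O(m\log m).
\]
Among those $\lceil h/2\rceil$ indices there is therefore one with both
$\lambda_i=O(n\log m/h)$ and $\mu_i=O(m\log m/h)$. Since $h\le n+1$, we also
have $1+L=O(n\log m/h)$. Lemma~\ref{tests} now gives
\[
h/2-O(\log m)\le O(nm\log^2m/h^2).
\]
Hence $h=O((nm)^{1/3}\log m)$, and Theorem~\ref{unequal} is proved.\qed

\section{Conclusion}

The finite induction of \cite{Sch} splits along the product of the two leading
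coefficients. Splitting along all unique sums was enough to reach the right
order of magnitude, $2^{N/2}$ for $N$ terms. The exact value then came from the
rigidity of the extremal case: a nearly extremal pair contains the supports of
the Catalan series modulo $2$.

Three questions remain open. First, our proof is effective, but we have not
computed the threshold in Theorem~\ref{main}, and the one it gives will be
large. We know of no exception to the formula for $E(N)$ other than $N=4,6,8$.

Secondly, for $m\ge(n+1)^2$ we only have
\[
n\Bigl\lfloor\frac{\log m}{\log(n+1)}\Bigr\rfloor\le\log_2E(n,m)
\le n\log_2(m+1),
\]
from Section~\ref{examples} and the binomial bound. These differ by a factor of
order $\log(n+1)$.

Thirdly, our examples rely on positive characteristic. We do not know whether,
over $\mathbb Q$-algebras, the exponent is bounded by a polynomial in the number
of terms.

\end{document}
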